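\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{Computable type of finite simplicial complexes:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{fact}{Fact}[section]
\newtheorem{example}{Example}[section]
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\maketitle

\begin{abstract}
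For some compact spaces, such as spheres, an algorithm that recognizes the points outside a copy of the space is enough to compute that copy. These spaces are said to have computable type. Amir and Hoyrup characterized the finite simplicial pairs of computable type by a global condition, the $\epsilon$-surjection property, and by a local one, the surjection property of the cones at the vertices.

We give a short and elementary proof of their theorem. Its hardest part, the construction of a semicomputable copy that is not computable, becomes a single formula: the copy is the inverse limit of rescaled versions of one map, taken in the order in which the halting set is enumerated. The other parts reduce to polynomial approximation in barycentric coordinates. No priority or Baire category argument, no homeomorphism of the Hilbert cube and no theory of absolute neighborhood retracts is needed.
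\end{abstract}

\section{Introduction}
Computable analysis distinguishes two ways in which an algorithm may describe a compact set. The set is \emph{semicomputable} if one can list balls that exhaust its complement, and \emph{computable} if one can also list the balls that meet it. The first description is in general weaker, but the shape of the set can close the gap. A pair $(X,A)$ of compact spaces has \textbf{computable type} if, whenever a copy $(Y,B)$ of it consists of semicomputable sets, $Y$ is computable. The first examples included:
\begin{itemize}
\item Spheres, and balls with their bounding spheres, by Miller \cite{Miller},
\item Compact manifolds with their boundaries, by Iljazovi\'c and Su\v{s}i\'c \cite{Ilj13,IS18},
\item Finite graphs with their endpoints, by Iljazovi\'c \cite{Ilj20}.
\end{itemize}
Amir and Hoyrup \cite{AH22} then treated all finite simplicial complexes. In their terminology, $(X,A)$ has the \textbf{surjection property} if no continuous self-map of $X$ that fixes $A$ pointwise omits a point, and the \textbf{$\epsilon$-surjection property} if this is true of the maps that are $\epsilon$-close to the identity.

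\begin{theorem*}[Amir and Hoyrup]
For a finite simplicial complex $X$ and a subcomplex $A$ with empty interior, these conditions are equivalent:
\begin{enumerate}
\item The pair $(X,A)$ has computable type,
\item It has the $\epsilon$-surjection property for some $\epsilon>0$,
\item Its local cone pair at each vertex has the surjection property.
\end{enumerate}
\end{theorem*}

In \cite{AH22}, the implications $2\Rightarrow1$ and $3\Rightarrow2$ rest on absolute neighborhood retracts (ANRs) and a controlled extension theorem for them. The implication $1\Rightarrow2$ is a finite injury construction in the homeomorphism group of the Hilbert cube. The authors remark that they know no simple construction, even for the dunce hat. They have since placed these arguments in wider settings:
\begin{itemize}
\item In \cite{AHtwo}, non-computable copies are obtained from a general comparison of computability in several topologies, based on an effective Baire category theorem,
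\item In \cite{AHstrong}, a relativized notion of computable type is studied through hyperspaces and ANRs,
\item In \cite{AHsurj}, the equivalence $2\Leftrightarrow3$ is extended to spaces covered by finitely many open cones over ANRs, again by controlled extension.
\end{itemize}

\subparagraph{The results.}
We prove the whole theorem using no topology beyond compactness, Urysohn's lemma and the Stone--Weierstrass theorem.

The main novelty is the non-computable copy. Suppose that the surjection property fails at a vertex. We make the offending map constant near that vertex, and let $h_k:X\to X$ be its version at the $k$th scale. If $k_0,k_1,\ldots$ enumerates the halting set, then the copy is
\begin{equation*}
Y=\{(y_0,y_1,\ldots)\in X^\N : y_s=h_{k_s}(y_{s+1})\text{ for all }s\}.
\end{equation*}
It is semicomputable because it is defined by computable equations, and $y\mapsto\lim_s y_s$ is a homeomorphism from $Y$ to $X$.

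The rest of the proof is shortened by going through a fourth condition, in which the maps only have to send $A$ into $A$. Unlike $g|_A=\id_A$, this requirement can be enforced by strict polynomial inequalities, which an algorithm can check. As by-products, one can take $\epsilon=1/n$ for a complex with $n$ vertices, and the fourth condition characterizes computable type with no assumption on $A$.

\subparagraph{Sources of the ideas.}
Two ideas are kept from \cite{AH22}: searching for a non-surjective map to detect that a ball meets a set, and shrinking a map toward the tip of a cone. The fourth condition appears, with an unspecified constant, in \cite[Lemma 2.1]{AHsurj}. Lemma \ref{lem_dense} is an effective form of the classical maps to the nerve of a cover. In Proposition \ref{prop_local}, the paths are Milnor's \cite{Milnor} and the cut-off is the one from Borsuk's homotopy extension theorem \cite{Borsuk}. Recognizing an inverse limit as a copy of its factors is an old theme \cite{Brown}, and inverse limits of computable maps are known to be effectively closed (see for instance \cite{CV}). The stages used in Claim \ref{claim_copy} are Dekker's non-deficiency stages \cite{Dekker}. We have not found inverse limits used to refute computable type in earlier work. The proof invokes no result from these articles.

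Section \ref{sec_prelim} fixes the definitions, Section \ref{sec_main} contains the complete proof, and Section \ref{sec_general} removes the assumption on $A$.

\section{Preliminaries}\label{sec_prelim}
All maps are continuous. In a \textbf{pair} $(X,A)$, the space $X$ is compact metrizable and $A\subseteq X$ is closed. A \textbf{map of pairs} $g:(Y,B)\to(X,A)$ is a map $g:Y\to X$ with $g(B)\subseteq A$. If some homeomorphism $Y\to X$ sends $B$ onto $A$, then $(Y,B)$ is a \textbf{copy} of $(X,A)$.

\subsection{Computability of sets}
We give the Hilbert cube $Q=[0,1]^\N$ the metric $\sum_i2^{-i}|x_i-y_i|$. A \textbf{rational ball} is an open ball with a rational radius and a rational, finitely supported center. An \textbf{effectively open} set is the union of a computably enumerable (c.e.) family of rational balls.

\begin{definition}
A compact set $Y\subseteq Q$ is \textbf{semicomputable} if $Q\setminus Y$ is effectively open. It is \textbf{computable} if, in addition, the rational balls meeting $Y$ form a c.e.\ family. A pair has \textbf{computable type} if $Y$ is computable for each of its copies $(Y,B)$ in $Q$ such that $Y$ and $B$ are semicomputable.
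\end{definition}

A function on $Z\subseteq Q$, with values in $\R^n$ or $Q$, is \textbf{computable} if the preimages of rational balls are, uniformly, intersections of $Z$ with effectively open sets. We use the following basic facts (see \cite{IK} for background).

\begin{fact}\label{fact}
Let $Z,Z'\subseteq Q$ be semicomputable. Uniformly in the data:
\begin{enumerate}[(a)]
\item If $W$ is effectively open, then $Z\setminus W$ is semicomputable. In particular, so is the set of common zeros of a computable sequence of functions $Z\to\R$.
\item A function on $Z\cup Z'$ is computable if its restrictions to $Z$ and $Z'$ are.
\item If $u:Z\to\R$ is computable, then the statement ``$u>0$ on $Z$'' is semidecidable.
\end{enumerate}
\end{fact}
Item (a) is immediate, and (b) follows by taking preimages of complements of balls. For (c), search for a finite cover of $Q$ by balls enumerated for $Q\setminus Z$ or for $\{u>0\}$.

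\subsection{Topology}
\subparagraph{Simplicial pairs.}
A finite simplicial complex with vertices $1,\ldots,n$ is a family of non-empty subsets of $\{1,\ldots,n\}$, its simplices, which contains the singletons and is closed under non-empty subsets. We identify it with its \textbf{standard realization}
\begin{equation*}
X=\Big\{x\in[0,1]^n:\sum_ix_i=1\text{ and the support }\{i:x_i>0\}\text{ is a simplex}\Big\}.
\end{equation*}
With a subcomplex $A$, possibly empty, it forms a \textbf{simplicial pair} $(X,A)$. The rational points of $X$ are dense in $X$ and can be listed. The sets $X$ and $A$ are semicomputable in $Q$ (pad with zeros), and so are $X^\N$ and $A^\N$ in $([0,1]^n)^\N=Q$.

On $\R^n$ we always use the norm $\norm{x}=\sum_i|x_i|$, and on maps the associated uniform norm. Inequalities between vectors, minima and positive parts $z^+$ are taken coordinatewise. For $z\neq0$, let $\nu(z)=z/\norm{z}$.

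\begin{lemma}\label{lem_norm}
Let $x\in X$ and $0\leq z\leq x$, with $z\neq0$. Then $\norm{\nu(z)-x}\leq2\norm{x-z}$. The segment from $x$ to $\nu(z)$ lies in $X$, and it lies in $A$ if $x\in A$.
\end{lemma}
\begin{proof}
The inequality follows from $\norm{\nu(z)-z}=1-\norm{z}=\norm{x-z}$. The support of every point of the segment is contained in that of $x$.
\end{proof}

\subparagraph{Local cones.}
Fix a vertex $v$, say the $i$th basis vector. For $0<r<2$, let
\begin{gather*}
K(r)=\{x\in X:\norm{x-v}\leq r\},\qquad L(r)=\{x\in X:\norm{x-v}=r\},\\
M(r)=L(r)\cup(K(r)\cap A).
\end{gather*}
We write $K,L,M$ when $r=1$, and call $(K,M)$ the \textbf{local cone pair} at $v$. Since $\norm{x-v}=2(1-x_i)$, we have $K=\{x\in X:x_i\geq1/2\}$, and this is the pair defined in \cite{AH22}.

Each of $K$ and $K\cap A$ contains the segments joining its points to $v$. The homothety $\sigma_r(x)=v+r(x-v)$ preserves supports on $K$, as does its inverse on $K(r)$, so it sends $K$, $L$ and $K\cap A$ onto $K(r)$, $L(r)$ and $K(r)\cap A$. If $f:K\to K$ is the identity on $L$, its \textbf{rescaling} $f^{[r]}:X\to X$ is the map equal to $\sigma_r\circ f\circ\sigma_r^{-1}$ on $K(r)$ and to the identity on $\{x\in X:\norm{x-v}\geq r\}$. If $f$ is computable, then so is $f^{[r]}$, uniformly in rational $r$, by Fact \ref{fact}(b).

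\section{Surjection properties and computable type}\label{sec_main}
From now on, $(X,A)$ is a simplicial pair with $n\geq1$ vertices.

\begin{definition}
A pair $(Z,C)$ has the \textbf{surjection property} if $f(Z)=Z$ for all maps $f:Z\to Z$ fixing $C$ pointwise. Given a metric, it has the \textbf{$\epsilon$-surjection property} if this holds for those $f$ that move each point by less than $\epsilon$.

We call $(X,A)$ \textbf{robust} if every map of pairs $g:(X,A)\to(X,A)$ with $\norm{g-\id}<1/n$ is surjective.
\end{definition}

By uniform continuity, having the $\epsilon$-surjection property for some $\epsilon$ does not depend on the compatible metric. We may therefore use $\norm{\cdot}$.

\begin{theorem}[The main theorem]\label{thm_main}
If $A$ has empty interior in $X$, then these conditions are equivalent:
\begin{enumerate}
\item The pair $(X,A)$ has computable type,
\item It has the $\epsilon$-surjection property for some $\epsilon>0$,
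\item Its local cone pair at each vertex has the surjection property,
\item It is robust.
\end{enumerate}
\end{theorem}

The three subsections prove $4\Rightarrow1$, then $4\Rightarrow2\Rightarrow3\Rightarrow4$, then $1\Rightarrow4$.

\subsection{Robustness implies computable type}
We first show that an algorithm can search through the maps into $(X,A)$.

\begin{lemma}\label{lem_dense}
Let $B\subseteq Y\subseteq Q$ be semicomputable. One can enumerate programs for a family $\G$ of computable maps of pairs $(Y,B)\to(X,A)$ which is dense among all maps of pairs.
\end{lemma}
\begin{proof}
Let $p=(p_1,\ldots,p_n)$ be a tuple of rational polynomials in the coordinates of $Q$. Call it \emph{admissible} if $\max_ip_i>0$ on $Y$ and, for each non-empty $I\subseteq\{1,\ldots,n\}$,
\begin{itemize}
\item $\min_{i\in I}p_i<0$ on $Y$, if $I$ is not a simplex of $X$,
\item $\min_{i\in I}p_i<0$ on $B$, if $I$ is not a simplex of $A$.
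\end{itemize}
Admissibility is semidecidable by Fact \ref{fact}(c), and it makes $\nu(p^+)$ a computable map from $(Y,B)$ to $(X,A)$. Let $\G$ consist of these maps.

Let $g:(Y,B)\to(X,A)$ and $0<\delta<1/n$. The Stone--Weierstrass theorem gives $p$ such that $g_i-\delta<p_i<g_i$ on $Y$ for all $i$. At each $y\in Y$, some $g_i(y)$ is at least $1/n$, so $\max_ip_i(y)>0$. Moreover, $\{i:p_i(y)\geq0\}$ is contained in the support of $g(y)$. Thus $p$ is admissible. As $0\leq p^+\leq g$, Lemma \ref{lem_norm} gives $\norm{\nu(p^+)-g}\leq2n\delta$.
\end{proof}

\begin{proposition}\label{prop_algo}
If $(X,A)$ is robust, then it has computable type.
\end{proposition}
\begin{proof}
Let $(Y,B)$ be a semicomputable copy, with a homeomorphism $\phi:Y\to X$ sending $B$ onto $A$. Take $\G$ from Lemma \ref{lem_dense} and fix $g_*\in\G$ with $\norm{g_*-\phi}<1/(2n)$. We show that a rational ball $U$ meets $Y$ if and only if there are $g\in\G$ and a rational point $c\in X$ such that
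\begin{equation}\label{eq_test}
\norm{g-g_*}<1/(2n)\qquad\text{and}\qquad\norm{g(y)-c}>0\text{ for all }y\in Y\setminus U.
\end{equation}
This is semidecidable by Fact \ref{fact}, so it will follow that $Y$ is computable.

If $U$ meets $Y$, choose a rational $c$ in the open set $\phi(U\cap Y)$. Then \eqref{eq_test} holds for $\phi$, hence by compactness for any $g\in\G$ close enough to $\phi$.

If \eqref{eq_test} holds, then the map of pairs $g\circ\phi^{-1}$ is at distance less than $1/n$ from the identity, so it is surjective. Hence $c=g(y)$ for some $y\in Y$, and this $y$ must lie in $U$.
\end{proof}

\subsection{Robustness is equivalent to the global and local surjection properties}
The implication $4\Rightarrow2$ is trivial. For $2\Rightarrow3$, suppose that $f:K\to K$ fixes $M$ pointwise and is not surjective. Then $f^{[r]}$ fixes $A$ pointwise, is not surjective, and moves points by at most $2r$, which is arbitrarily small.

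The next statement gives $3\Rightarrow4$. The idea is to join $x$ to $g(x)$ by a short path, and to make sure that $x$ travels all the way whenever its path goes through the point omitted by $g$.

\begin{proposition}\label{prop_local}
Suppose that $A$ has empty interior and $(X,A)$ is not robust. Then some local cone pair $(K,M)$ admits a computable non-surjective map $f:K\to K$ with $f|_M=\id_M$.
\end{proposition}
\begin{proof}
Take a non-surjective $g:(X,A)\to(X,A)$ and $\eta$ with $\norm{g-\id}<\eta<1/n$. These properties survive small perturbations of $g$, so by Lemma \ref{lem_dense} we can assume that $g$ is computable. The non-empty open set $X\setminus g(X)$ contains a point $c\notin A$.

For $x\in X$, the vector $z=\min(x,g(x))$ is at distance $\norm{x-g(x)}/2<\eta/2$ from both $x$ and $g(x)$. In particular $z\neq0$. Let $H(x,\cdot)$ be the path going affinely from $x$ to $\nu(z)$ on $[0,1/2]$, then from $\nu(z)$ to $g(x)$ on $[1/2,1]$. The map $H$ is computable. By Lemma \ref{lem_norm}, applied to $x$ and to $g(x)$, the path lies in $X$, lies in $A$ if $x\in A$, and stays at distance less than $\eta$ from $x$. Therefore the compact sets
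\begin{equation*}
C=\{x\in X:H(x,t)=c\text{ for some }t\}\qquad\text{and}\qquad D=A\cup\{x\in X:\norm{x-c}\geq\eta\}
\end{equation*}
are disjoint. By Urysohn's lemma and the Stone--Weierstrass theorem, some rational polynomial exceeds $1$ on $C$ and is negative on $D$. Truncating it gives a computable $\tau:X\to[0,1]$ equal to $1$ on $C$ and to $0$ on $D$. Let
\begin{equation*}
F(x)=H(x,\tau(x)).
\end{equation*}
This map is the identity on $D$. It omits $c$: if $x\in C$ then $F(x)=g(x)$, and otherwise the whole path of $x$ avoids $c$.

Some coordinate of $c$ is at least $1/n$, so $\norm{c-v}\leq2-2/n$ for some vertex $v$. Choose a rational $r$ with $\norm{c-v}+2\eta<r<2$. If $F(x)\neq x$, then $x$ and $F(x)$ are both within $2\eta$ of $c$, hence in $K(r)\setminus L(r)$. So $F$ sends $K(r)$ into itself, fixes $M(r)$ pointwise and omits $c\in K(r)$. Take $f=\sigma_r^{-1}\circ F\circ\sigma_r$.
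\end{proof}

\subsection{Computable type implies robustness}
By Proposition \ref{prop_local}, the following statement gives $1\Rightarrow4$ and finishes the proof of Theorem \ref{thm_main}.

\begin{proposition}\label{prop_copy}
Suppose that the local cone pair $(K,M)$ at some vertex $v$ admits a computable non-surjective map $f:K\to K$ with $f|_M=\id_M$. Then $(X,A)$ does not have computable type.
\end{proposition}

Informally, the map $h_k$ below opens a hole in $X$ at the $k$th scale. The $s$th projection of the inverse limit has its outermost hole at the scale of the least number enumerated from stage $s$ on. Computing the copy would thus tell us when the enumeration has settled below a given bound.

\begin{proof}
The cone $K$ is not a single point, so $v$ is not isolated in it. Hence the non-empty open subset $K\setminus f(K)$ of $K$ contains a rational point $c\neq v$, and $c\notin L$ because $f$ fixes $L$. Choose a rational $\lambda>0$ such that
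\begin{equation*}
2\lambda\leq\norm{c-v}\leq1-\lambda\qquad\text{and}\qquad\lambda\leq\mathrm{dist}(c,f(K)).
\end{equation*}
Define $\theta:K\to K$ by
\begin{equation*}
\theta(x)=v+\frac{(\norm{x-v}-\lambda)^+}{1-\lambda}\,(x-v).
\end{equation*}
It collapses $K(\lambda)$ to $v$, is the identity on $L$ and sends $K\cap A$ into itself. For $k\in\N$, let $K_k=K(\lambda^k)$, let $h_k=(f\circ\theta)^{[\lambda^k]}$, and let $U_k$ be the open ball of $X$ with center $\sigma_{\lambda^k}(c)$ and radius $\lambda^{k+1}$. The maps $h_k:(X,A)\to(X,A)$ are uniformly computable, and:
\begin{enumerate}[(i)]
\item $h_k$ sends $K_k$ into itself and fixes every point outside $K_k$,
\item $h_k$ is constant on $K_{k+1}$,
\item $U_k$ is a non-empty subset of $K_k\setminus K_{k+1}$ which is disjoint from $h_k(X)$.
\end{enumerate}

\medskip\noindent\textbf{Construction.}
Let $k_0,k_1,\ldots$ be a computable injective enumeration of a non-computable c.e.\ set $E$, and let
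\begin{equation*}
Y=\{y\in X^\N:y_s=h_{k_s}(y_{s+1})\text{ for all }s\},\qquad B=Y\cap A^\N.
\end{equation*}
Both sets are semicomputable by Fact \ref{fact}(a).

\medskip\noindent\textbf{Verification.}
Let $m_s=\min\{k_t:t\geq s\}$. This sequence is non-decreasing and tends to infinity. By (i), for $t\geq s$ the map $h_{k_t}$ sends $K_{m_s}$ into itself and fixes every other point. So if one of $y_t,y_{t+1}$ is outside $K_{m_s}$, where $y\in Y$, then the two are equal. Calling $(y_t)_{t\geq s}$ the \emph{$s$-tail} of $y$, we obtain:
\begin{enumerate}[(i),start=4]
\item The $s$-tail of each $y\in Y$ is constant or contained in $K_{m_s}$,
\item For $x\in X\setminus K_{m_s}$, some $y\in Y$ has $s$-tail $(x,x,\ldots)$, and $y\in B$ if $x\in A$.
\end{enumerate}
In (v), the coordinates $y_{s-1},\ldots,y_0$ are given by the equations defining $Y$.

\begin{claim}\label{claim_copy}
The formula $\phi(y)=\lim_sy_s$ defines a homeomorphism $Y\to X$ sending $B$ onto $A$.
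\end{claim}
By (iv), the $s$-tails have diameter at most $2\lambda^{m_s}$. The limit therefore exists uniformly on $Y$, and $\phi$ is continuous. As $Y$ is compact, it remains to check that $\phi$ is bijective and $\phi(B)=A$.

By (v), the compact set $\phi(Y)$ contains $X\setminus\{v\}$, which is dense, so $\phi(Y)=X$. Likewise, $A\setminus\{v\}\subseteq\phi(B)\subseteq A$. If $v\in A$, then $f(v)=v$, so $(v,v,\ldots)\in B$. Hence $\phi(B)=A$.

Each coordinate of $y\in Y$ determines the earlier ones. For injectivity it is thus enough to show that $x=\phi(y)$ determines infinitely many coordinates of $y$.
\begin{itemize}
\item Let $x\neq v$. For all large $s$, the closed set $K_{m_s}$ does not contain $x$, and then $y_s=x$ by (iv).
\item Let $x=v$. By (iv), $y_s\in K_{m_s}$ for all $s$. There are infinitely many $s$ with $m_s<m_{s+1}$. For each of them $k_s=m_s$, so $y_{s+1}\in K_{m_{s+1}}\subseteq K_{k_s+1}$, and $y_s=h_{k_s}(v)$ by (ii).
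\end{itemize}

\begin{claim}\label{claim_code}
One has $m_s>k$ if and only if, for each $j\leq k$, there is $y\in Y$ with $y_s\in U_j$.
\end{claim}
If $j<m_s$, then $U_j$ is disjoint from $K_{m_s}$, and (v) provides $y$. Conversely, we show that there is no such $y$ for $j=m_s$. Write $j=k_t$ with $t\geq s$, and suppose that $y_s\in U_j$. The numbers $k_s,\ldots,k_{t-1}$ exceed $j$ and $y_s\notin K_{j+1}$, so (i) gives $y_s=y_{s+1}=\cdots=y_t$. Then $h_j(y_{t+1})=y_t\in U_j$, contradicting (iii).

\medskip
Suppose now that $Y$ is computable. The conditions $y_s\in U_j$ are uniformly effectively open on $Y$, so $m_s>k$ is semidecidable by Claim \ref{claim_code}. Given $k$, we can then find $s$ such that $m_s>k$, and $k\in E$ exactly when $k\in\{k_0,\ldots,k_{s-1}\}$. This decides $E$, which is impossible. So $(Y,B)$ is a semicomputable copy of $(X,A)$ in which $Y$ is not computable.
\end{proof}

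\begin{example}[The segment]
Let $X$ be one edge, identified with $[0,2]$ through the distance to $v$, and let $A=\{2\}$. Take $f(x)=\max(x,1/2)$, $c=1/4$ and $\lambda=1/8$. Then $Y$ is an arc whose $s$th projection is $[8^{-m_s}/2,\,2]$.
\end{example}

\section{Generalization and a question}\label{sec_general}
The assumption that $A$ has empty interior served only to choose $c\notin A$ in Proposition \ref{prop_local}. It cannot be dropped from Theorem \ref{thm_main}: if $X=A$ is a segment, then conditions 2 and 3 hold and condition 1 fails. Condition 4 does not need it.

\begin{theorem}
An arbitrary simplicial pair has computable type if and only if it is robust.
\end{theorem}
\begin{proof}
Proposition \ref{prop_algo} makes no assumption on $A$. If $(X,A)$ is not robust, follow the proof of Proposition \ref{prop_local} with any $c\in X\setminus g(X)$ and with $D=\{x\in X:\norm{x-c}\geq\eta\}$. As paths starting in $A$ stay in $A$, we get a computable non-surjective $f:K\to K$ with $f|_L=\id_L$ and $f(K\cap A)\subseteq A$.

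The proof of Proposition \ref{prop_copy} uses more than this only to show that $v\in\phi(B)$ when $v\in A$. If $v$ is not isolated in $A$, this follows from the compactness of $\phi(B)$. Otherwise $K\cap A=\{v\}$, so $f(v)=v$ as before.
\end{proof}

The proof of Proposition \ref{prop_algo} holds relative to any oracle. We therefore also recover the result of \cite{AHstrong} that a simplicial pair of computable type has computable type relative to every oracle.

The longer construction in \cite{AH22} is not limited to complexes: it applies to every computable pair having \emph{computable witnesses}, an effective form of the failure of condition 2. Ours uses the cone structure, through (i) and (ii).

\begin{question}
Does an inverse limit of self-maps give a semicomputable, non-computable copy of every computable pair having computable witnesses?
\end{question}

\end{document}
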